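\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\Geom}{\mathsf{Geom}}
\newcommand{\tO}{\widetilde O}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Local Node Privacy from Threshold Algorithms:\\ Optimal $k$-Core Decomposition without a Trusted Curator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Private algorithms for $k$-core decomposition protect single edges. We protect entire nodes, and we do so without a trusted curator. We give a locally node differentially private protocol after which every node knows its own core number up to additive error $\tO(\sqrt n/\eps)$, with no multiplicative loss. This is optimal up to logarithmic factors, even if a trusted curator writes the public transcript and a constant multiplicative loss is allowed. With the same error we obtain a low out-degree ordering and a $(1+\eta)$-approximate densest subgraph, both held by the nodes, and public estimates of the degeneracy and the maximum density. For the two public estimates we prove a matching lower bound against all interactive local protocols, for $\eps\le1/\sqrt{\log n}$.

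The algorithms follow from one simulation theorem with a general utility guarantee. It applies to every local algorithm in which nodes react to threshold tests on their neighbors and each node reacts only a few times. The error depends only polylogarithmically on the number of phases. Protecting up to $\Delta$ edges of a node, on graphs of maximum degree $\Delta$, costs error $\tO(\sqrt\Delta/\eps)$, whereas group privacy costs $\tO(\Delta/\eps)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Core numbers measure how deeply each node is embedded in a network. They are computed by peeling away nodes of low degree, and the same process yields low out-degree orderings and dense subgraphs. Dhulipala, Liu, Raskhodnikova, Shi, Shun and Yu~\cite{DLRSSY22} showed that all three objects can be approximated under \emph{local edge differential privacy}, where each node holds its own adjacency list and nobody is trusted with the graph. They traced this to the structure of the underlying \emph{locally adjustable} algorithms, whose nodes update their states from counts of neighbors. They asked whether such algorithms have a general utility guarantee, and whether the error can be kept from growing with the number of phases.

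Edge privacy hides a relationship, but it need not hide a person. Consider a contact network that contains a large clique of patients. An accurate edge-private algorithm publishes a large core number for every member of the clique. It therefore tells everyone who the patients are. \emph{Node} differential privacy rules this out, since the public output must look nearly the same when all edges of one node are replaced.

Node privacy appears to be incompatible with peeling. A node cannot announce that it has been peeled, because that fact is about the node itself. Yet its neighbors need exactly this fact in order to continue. In addition, one node affects the decisions of up to $n-1$ others, over as many as $n$ dependent phases.

We show that peeling can nevertheless be carried out under node privacy in the local model. Nodes keep their states secret and publish only noisy traces of them. The traces say little about any one node, but their sum over a neighborhood is accurate enough to drive the algorithm. At the end, each node knows its own answer. We also show that the resulting error for core numbers is the best possible, with or without a trusted curator.

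\paragraph{Outline}
Section~\ref{sec:prelims} contains the definitions. Section~\ref{sec:contrib} states the results and their limitations. Section~\ref{sec:algs} gives the algorithms for the three problems, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:framework} proves the simulation theorem on which the algorithms rest.

\paragraph{Related Works}
Node privacy was formulated by Hay et al.~\cite{HLMJ09}. The first algorithms, all with a trusted curator, appeared in~\cite{BBDS13,CZ13,KNRS13}.

\textit{Edge-Private $k$-Core Decomposition.}
Dhulipala, Li and Liu~\cite{DLL23} and Henzinger, Sricharan and Zhu~\cite{HSZ24} removed the multiplicative loss of~\cite{DLRSSY22}. The former work runs one AboveThreshold test per node, which handles many phases of peeling with additive error $O(\log n/\eps)$. The latter uses continual counters. We use both tools. In those works the state of every node is public, so the protocols are not node private. See also~\cite{DKLV25} for densest subgraphs and~\cite{MPSL25} for implementations.

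\textit{Local Node Privacy.}
Raskhodnikova, Smith, Wagaman and Zavyalov~\cite{RSWZ26a} introduced local node differential privacy. They gave algorithms for statistics of the degree distribution, and lower bounds, some of which cover interactive protocols. They later studied subgraph counting~\cite{RSWZ26b}. Any protocol in this model must account separately for a node's own messages and for its small effect on many other nodes. Our contribution is to do this for long adaptive computations.

\textit{Private Outputs.}
Letting each participant derive its answer from a public signal and its own data is the billboard model of Hsu et al.~\cite{HHRRW14}. Dinitz, Li, Liu and Zhou~\cite{DLLZ25} use it for private matchings. Noise of order $\sqrt\Delta$ per layer also appears in node-private graph neural networks with a trusted curator~\cite{SSBG23}, where the privacy cost grows with the number of layers. We know of no earlier node-private algorithm, in any trust model, that gives nodes their core numbers.

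\section{Preliminaries}\label{sec:prelims}

\subsection{Graph Definitions}
Graphs are simple and undirected, on the public node set $V=[n]$. The neighbors of $u$ form the set $N(u)$. The \defn{$k$-core} is the largest induced subgraph of minimum degree at least $k$, and $\core(u)$ is the largest $k$ whose $k$-core contains $u$. The \defn{degeneracy} is $d=\max_u\core(u)$. The \defn{out-degree} of $u$ in an ordering of $V$ is the number of its later neighbors. There is always an ordering in which core numbers are nondecreasing and every $u$ has out-degree at most $\core(u)$~\cite{MB83}. The \defn{density} of a nonempty set $S$ is $e(S)/|S|$, where $e(S)$ counts the edges inside $S$. The maximum density is $D^*$.

As in~\cite{DLRSSY22}, a number $\hat x$ is a \defn{$(\phi,\zeta)$-approximation} of $x$ if $x-\zeta\le\hat x\le\phi x+\zeta$.

\subsection{Differential Privacy}
Distributions $P,P'$ are \defn{$(\eps,\delta)$-indistinguishable} if $P(S)\le e^\eps P'(S)+\delta$ and $P'(S)\le e^\eps P(S)+\delta$ for all events $S$. Throughout, $0<\eps\le1$, and in upper bounds $0<\delta\le1/e$.

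\begin{definition}[Node Privacy]
Two graphs are \defn{$\Delta$-neighboring} if they differ in at most $\Delta$ edges, all incident to one node. An algorithm is \defn{$(\eps,\delta,\Delta)$-node private} if its outputs on any two $\Delta$-neighboring graphs are $(\eps,\delta)$-indistinguishable.
\end{definition}

The case $\Delta=n$ is the usual $(\eps,\delta)$-node differential privacy, and $\Delta=1$ is edge privacy. Replacing $\Delta$ by $2\Delta$ covers any rewiring of a node within the class of graphs of maximum degree $\Delta$.

\subsection{Local Node Differential Privacy (LNDP)}
In a \defn{local protocol}, node $u$ holds $N(u)$ and its own independent random coins, which it may keep across rounds. In each round, nodes post messages computed from these and from the earlier messages. The \defn{transcript} consists of all messages and any public coins. We take the number of rounds to be finite and the message sets to be countable.

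\begin{definition}[LNDP~\cite{RSWZ26a}]
A local protocol is \defn{$(\eps,\delta,\Delta)$-LNDP} if its transcript is $(\eps,\delta,\Delta)$-node private. When $\Delta=n$ we write $(\eps,\delta)$-LNDP.
\end{definition}

A \defn{public output} is a function of the transcript. A \defn{private output} of $u$ may also depend on $N(u)$ and on the coins of $u$. It stays with $u$ and is not posted. Core numbers and orderings have to be private outputs (Appendix~\ref{app:challenges}).

A transcript $\pi$ occurs exactly when the coins of every node, run against $\pi$, produce that node's messages in $\pi$. These events are independent. So, given the public coins,
\begin{equation}\label{eq:product}
\Pr_G[\pi]=\prod_{u\in V}\ell_u\bigl(\pi;N(u)\bigr),
\end{equation}
where $\ell_u(\pi;A)$ is the probability of the event for $u$ when its list is $A$. The same holds for prefixes of $\pi$. In particular, given a transcript, the law of the coins of $u$ depends on the graph only through $N(u)$.

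\subsection{Threshold Algorithms}

\begin{definition}[Threshold Algorithm]\label{def:threshold}
A \defn{threshold algorithm} runs for $T$ synchronous phases. Each node $u$ has an internal state and a vector of flags $f_u\in\{0,1\}^b$, with initial values that do not depend on the graph. In each phase, $u$ may make one \defn{test} $(w,\theta)$, where $w\in\mathbb R^b$, $\|w\|_1\le1$ and $\theta\in\mathbb R$. The test is determined by $u$, its state and the phase number. Its \defn{value} is
\[
\sum_{v\in N(u)}\langle w,f_v\rangle,
\]
computed from the flags at the start of the phase. The test \defn{fires} if its value is at least $\theta$. In that case $u$ moves to a new state and flips at most one flag, both determined by $u$, its old state and the phase number. Otherwise nothing changes. The algorithm is \defn{$C$-bounded} if a node that has fired $C$ times makes no more tests.
\end{definition}

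These are locally adjustable algorithms in the sense that a node sees its neighborhood only through counts. Conversely, a node can read a count by binary search. So a $K$-phase algorithm that reads $O(1)$ counts of neighbors per phase can be written with $C=O(K\log n)$. For peeling, $C=1$ however many phases there are.

\begin{definition}[Execution with Slack]
In a \defn{$\zeta$-execution}, every test that fires has value at least $\theta-\zeta$, and every test that does not fire has value at most $\theta+\zeta$. Subject to this, the outcomes are arbitrary.
\end{definition}

\subsection{Differential Privacy Tools}
The Laplace distribution of scale $\lambda$ is $\Lap(\lambda)$. The distribution $\Geom(\lambda)$ gives an integer $i$ probability proportional to $e^{-|i|/\lambda}$. \defn{With high probability} (whp) means with probability at least $1-n^{-c}$, for any fixed $c$. The notation $\tO$ hides factors polylogarithmic in $n$ and $1/\delta$.

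\begin{lemma}[Bernstein's Inequality]\label{lem:tail}
Let $\lambda,\Lambda\ge1$. With probability at least $1-2e^{-\Lambda}$, a sum of $m$ independent $\Geom(\lambda)$ variables has absolute value $O(\lambda(\sqrt{m\Lambda}+\Lambda))$.
\end{lemma}

\begin{lemma}[AboveThreshold~{\cite[Section 3.6]{DR14}}]\label{lem:svt}
Draw $\xi\sim\Lap(2B/\gamma)$. Given numbers $y_1,y_2,\dots$, output the first $t$ with $y_t+\xi_t\ge\xi$, or ``none'', where the $\xi_t\sim\Lap(4B/\gamma)$ are independent. On two sequences that differ by at most $B$ in each entry, the outputs are $(\gamma,0)$-indistinguishable.
\end{lemma}

We use two standard facts. First, $C$ adaptively chosen $(\gamma,0)$-private mechanisms are together $(C\gamma,0)$-private. Second, $(\gamma,0)$-indistinguishable distributions have total variation distance at most $\gamma$. We write $h^2(P,Q)=\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$ for the squared Hellinger distance.

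\subsection{Notations}
\begin{center}
\begin{tabular}{cl}
\toprule
Notation & Meaning\\
\midrule
$\Delta$ & number of protected edges per node; degree bound for accuracy\\
$T,\ b,\ C$ & numbers of phases, flags, and firings per node\\
$\zeta$ & slack of an execution, or additive error\\
$\eta$ & constant in $(0,1/10]$ controlling multiplicative error\\
$d,\ D^*$ & degeneracy and maximum density\\
$\ell_u(\pi;A)$ & factor of node $u$ in the probability of transcript $\pi$\\
\bottomrule
\end{tabular}
\end{center}

\section{Our Contributions and Technical Overview}\label{sec:contrib}

Our first result gives every node its core number under node privacy.

\begin{theorem}[LNDP $k$-Core Decomposition and Ordering]\label{thm:core}
For $1\le\Delta\le n$, let $Z=\log^3n\cdot\sqrt{\Delta\log(1/\delta)}/\eps$. There is an $O(n)$-round $(\eps,\delta,\Delta)$-LNDP protocol with the following guarantees, whp, on every graph of maximum degree at most $\Delta$.
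\begin{enumerate}
\item Every node privately outputs a $(1,O(Z))$-approximation of its core number.
\item Every node privately outputs a key. Sorting by keys gives out-degree at most $d+O(Z)$.
\end{enumerate}
For every constant $\eta>0$, there is also such a protocol with $O(\log^2n)$ rounds that gives $(2+\eta,O(Z))$-approximate core numbers.
\end{theorem}

For $\Delta=n$, both privacy and accuracy hold on all graphs, and the error is $\tO(\sqrt n/\eps)$. In that case we also obtain public outputs.

\begin{theorem}[LNDP Degeneracy and Densest Subgraph]\label{thm:dense}
There are $(\eps,\delta)$-LNDP protocols with the following guarantees, whp, on every graph.
\begin{enumerate}
\item The first publicly outputs a $(1,\tO(\sqrt n/\eps))$-approximation of $d$.
\item For a constant $\eta>0$, the second publicly outputs a $(1+\eta,\tO(\sqrt n/\eps))$-approximation of $D^*$. Every node also privately learns whether it belongs to a set of density at least $D^*/(1+\eta)-\tO(\sqrt n/\eps)$.
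\end{enumerate}
\end{theorem}

Next, we show that a trusted curator cannot do better than Theorem~\ref{thm:core}. The lower bound allows the public information to be any node-private function of the whole graph. By the remark after~\eqref{eq:product}, it covers the private outputs of local protocols.

\begin{theorem}[Lower Bound with a Trusted Curator]\label{thm:central}
Let $1\le\Delta<n$ and $\delta\le\eps/(50\sqrt\Delta)$. Let $\mathcal M$ be $(\eps,\delta,\Delta)$-node private. Suppose that on every graph $G$ of maximum degree at most $\Delta$, each node $v$ can compute from $\mathcal M(G)$ and $N(v)$ a $(\phi,\zeta)$-approximation of $\core(v)$ with probability at least $9/10$, where $\phi\ge1$. Then $\phi+2\zeta=\Omega(\min\{\Delta,\sqrt\Delta/\eps\})$.
\end{theorem}

The numbers $d$ and $D^*$ change by at most $1$ when a node is rewired, so a trusted curator can release them with error $O(1/\eps)$. Without one, Theorem~\ref{thm:dense} is optimal up to logarithmic factors in the following range.

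\begin{theorem}[Lower Bound for Interactive LNDP]\label{thm:local}
Let $n$ be large, $n^{-1/2}\le\eps\le1/\sqrt{\log n}$ and $\delta\le n^{-4}$. Suppose that an $(\eps,\delta)$-LNDP protocol, with any number of rounds, publicly outputs a $(\phi,\zeta)$-approximation of $d$, or of $D^*$, with probability at least $2/3$ on every graph. Then $\zeta=\Omega\bigl(\sqrt n/(\eps\sqrt{\log n})\bigr)$, whatever the value of $\phi$.
\end{theorem}

Finally, we state the general theorem behind the algorithms. It gives a utility guarantee of the kind asked for in~\cite{DLRSSY22}, under node privacy: the private protocol \emph{is} an execution of the original algorithm, with a bounded perturbation of each test.

\begin{theorem}[Node Privacy from Threshold Algorithms]\label{thm:framework}
Let $\mathcal A$ be a $C$-bounded threshold algorithm with $T$ phases and $b$ flags, and let $\Lambda=\log(2nbT)$. There is a $T$-round $(\eps,\delta,\Delta)$-LNDP protocol in which each node privately keeps a state and flags of $\mathcal A$. On graphs of maximum degree at most $\Delta$, whp these form a $\zeta$-execution of $\mathcal A$, where
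\[
\zeta=O\!\left(\frac{C^2\Lambda^3\sqrt{\Delta\log(1/\delta)}}{\eps}\right).
\]
If $\Delta=n$, then whp the transcript also gives, for every phase and flag, the number of nodes with that flag set, up to error $\zeta$.
\end{theorem}

The protocol has two layers of noise. In the outer layer, each node publishes its flags through a continual counter. A node fires at most $C$ times, so polylogarithmic noise hides its entire history when $C$ is small. This protects the node's own messages against any change to its list. Summed over $\Delta$ neighbors, the noise is only $\tO(\sqrt\Delta/\eps)$.

In the inner layer, each node decides its tests by running AboveThreshold on these noisy sums, at privacy level $\gamma\approx1/\sqrt\Delta$. This hides the effect of any one neighbor on the node's decisions. The decisions are never published and are seen only through the outer layer. The two privacy parameters therefore multiply, and one edge changes the likelihood of a node's messages by a factor of at most $e^{\eps\gamma}$. Rewiring a node affects $\Delta$ others in this way. Their privacy losses add up like a random walk, to about $\eps\gamma\sqrt\Delta$, although all of these nodes keep interacting with each other.

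\paragraph{Limitations}
Full node privacy gives a nontrivial guarantee only for core numbers above about $\sqrt n$. Theorem~\ref{thm:central} shows that no worst-case guarantee can do better. For sparse graphs, the useful statement is the one with a smaller $\Delta$, which does not fully protect nodes of higher degree. The protocols need $\delta>0$, and the simulation is useful only when $C$ is small. We do not close the logarithmic gaps. We also prove no lower bound for the ordering, or for finding the dense set as opposed to estimating its density.

\section{Local Algorithms for Core Decomposition, Low Out-Degree Ordering, and Densest Subgraph}\label{sec:algs}

Each protocol in this section is obtained by applying Theorem~\ref{thm:framework} to a threshold algorithm, so privacy is immediate. It remains to analyze an arbitrary $\zeta$-execution. In all cases $b,T\le\operatorname{poly}(n)$, so we can fix an integer $\zeta\ge\sqrt\Delta$ in advance, using $\Lambda=O(\log n)$. We assume $\zeta\le n$, as the guarantees are trivial otherwise.

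\subsection{Detailed Algorithm for Core Decomposition}
Algorithm~\ref{alg:peel} is the usual peeling process. It has one flag, and its test is $(w,\theta)=(-1,-k_i)$. It is $1$-bounded. In a $\zeta$-execution, a node that fires in stage $i$ has at most $k_i+\zeta$ live neighbors. A live node that does not fire has at least $k_i-\zeta$.

\begin{algorithm}[h]
\caption{Peeling with thresholds $k_0<\dots<k_I$ and $P$ phases per stage}\label{alg:peel}
Every node starts \emph{live}.\\
\For{stage $i=0$ \KwTo $I$}{
\For{$P$ phases, every live node $u$ in parallel}{
\If{$u$ has at most $k_i$ live neighbors}{
$u$ stops being live and sets $\hat k(u)\leftarrow k_i$.\\
$u$ sets its key to the pair (current phase, $u$).}}}
\end{algorithm}

We always choose $I$ as the first index with $k_I>\Delta+\zeta$, so that every node fires.

\subsection{Approximation Guarantees}

\begin{lemma}\label{lem:low}
Every node satisfies $\core(u)\le\hat k(u)+\zeta$.
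\end{lemma}
\begin{proof}
Let $\kappa=\core(u)$. Consider the first phase in which a node of the $\kappa$-core fires, and let $i$ be its stage. That node has at least $\kappa$ live neighbors, so $\kappa\le k_i+\zeta$. Node $u$ fires no earlier, so $\hat k(u)\ge k_i$.
\end{proof}

\begin{lemma}\label{lem:high}
Let $k_i=i\zeta$ and $P=\lceil n/\zeta\rceil+1$. Every node that is live after stage $i$ has core number at least $k_i-2\zeta$.
\end{lemma}
\begin{proof}
There are at most $n$ firings, so some phase of stage $i$ has at most $\zeta$ of them. A node that survives this phase had at least $k_i-\zeta$ live neighbors at its start, and it loses at most $\zeta$. So the survivors induce a subgraph of minimum degree at least $k_i-2\zeta$.
\end{proof}

\begin{lemma}\label{lem:fast}
Let $k_i=(1+\eta)^i$ and $P=\lceil\log_{1+\eta}n\rceil+1$. Every node that is live after stage $i$ has core number at least $(k_i-\zeta)/(2+2\eta)$.
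\end{lemma}
\begin{proof}
Let $c=(k_i-\zeta)/(2+2\eta)$, and assume $c>0$. Let $A$ be the set of live nodes with core number at most $c$ at the start of a phase of stage $i$. Use the ordering of~\cite{MB83}. Every edge between live nodes that touches $A$ has its earlier endpoint in $A$, so there are at most $c|A|$ such edges. The live degrees in $A$ thus sum to at most $2c|A|$. A survivor has live degree at least $2c(1+\eta)$, so at most $|A|/(1+\eta)$ nodes of $A$ survive the phase. After $P$ phases none remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Use the parameters of Lemma~\ref{lem:high}. The number of phases is $O((\Delta/\zeta+1)(n/\zeta+1))=O(n)$. A node that fires in stage $i\ge1$ survived stage $i-1$. Together with Lemma~\ref{lem:low}, this gives
\[
\core(u)-\zeta\le\hat k(u)\le\core(u)+3\zeta,
\]
which also holds for a node that fires in stage $0$. All later neighbors of $u$ are live when $u$ fires. Its out-degree is therefore at most $\hat k(u)+\zeta\le d+4\zeta$.

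With the parameters of Lemma~\ref{lem:fast} there are $O(\log^2n)$ phases, and the same reasoning gives $\hat k(u)\le2(1+\eta)^2\core(u)+2\zeta$. Rescale $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}, part 1]
Use the parameters of Lemma~\ref{lem:high} with $\Delta=n$. Let $\hat a_i$ be the public estimate of the number of nodes that are live after stage $i$. Output the largest $k_i$ with $\hat a_i>\zeta$, or $0$ if there is none.

If $\hat a_i>\zeta$, then some node is live, so $k_i\le d+2\zeta$. Conversely, suppose $d>2\zeta$, and take the largest $k_i<d-\zeta$. Then $k_i\ge d-2\zeta$. By Lemma~\ref{lem:low}, the whole $d$-core is live after stage $i$. It has more than $2\zeta$ nodes, so $\hat a_i>\zeta$. Hence the error is at most $2\zeta$.
\end{proof}

\subsection{Densest Subgraph}
We use load balancing with levels, in the spirit of~\cite{BGM14,SW20}. Let
\[
r=\lceil3\log_{1+\eta}n\rceil,\qquad J=\lceil\log_{1+\eta}n\rceil,\qquad L=(J+2)r.
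\]
For each guess $z=(1+\eta)^i\le n$ with $i\ge0$, we run a separate block of $nL+1$ phases. In it, every node has a level $l_u\in\{0,\dots,L\}$, initially $0$. An edge $\{u,v\}$ puts the share
\[
x(l_u,l_v)=\frac1{1+(1+\eta)^{\,l_u-l_v}}
\]
on $u$. The two shares of an edge sum to $1$. The \emph{load} of $u$ is the sum of its shares. In each phase, a node below level $L$ moves up one level if its load is at least $z$.

This is a threshold algorithm. Let flag $j$ of the block indicate $l_v\ge j$, for $0\le j\le L$. The load of $u$ is then the value of the test with
\[
w_0=x(l_u,0),\qquad w_j=x(l_u,j)-x(l_u,j-1)\quad(1\le j\le L).
\]
These weights are nonnegative and sum to at most $1$. Over all guesses, $C=O(\log^3n)$.

Let $S_j$ be the set of nodes whose final level in the block is at least $j$. Let $\hat s_j$ be the public estimate of $|S_j|$. \emph{Accept} $(z,j)$, for $r<j\le L$, if
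\[
\hat s_j\ge\zeta/\eta\qquad\text{and}\qquad\hat s_{j-r}\le(1+\eta)\hat s_j.
\]
Take an accepted pair with the largest $z$. The public output is $z$, and the set is $S_{j-r}$. Each node knows whether it belongs to this set. If nothing is accepted, output $0$ and $V$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}, part 2]
Fix a block, and put $z'=(z-\zeta)/(1+\eta)-1$. When a node last moved up, its load was at least $z-\zeta$. That move divided its load by at most $1+\eta$, and moves of its neighbors can only increase its load. For $u\in S_j$ with $j>r$, each edge leaving $S_{j-r}$ puts at most $n^{-3}$ on $u$. So $u$ receives at least $z'$ from edges inside $S_{j-r}$. Hence
\begin{equation}\label{eq:levels}
e(S_{j-r})\ge z'|S_j|,\qquad\text{and}\qquad|S_{j-r}|\ge z'\ \text{ if }S_j\ne\emptyset.
\end{equation}

\emph{Accepted pairs are dense.} If $(z,j)$ is accepted, then $|S_j|\ge(1-\eta)\hat s_j>0$ and $|S_{j-r}|\le(1+2\eta)\hat s_j$. By~\eqref{eq:levels}, the density of $S_{j-r}$ is at least $(1-4\eta)z-\zeta-1$. In particular, $z\le(D^*+\zeta+1)/(1-4\eta)$.

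\emph{Every guess with $4\zeta/\eta\le z<D^*-\zeta$ is accepted.} The block has a phase in which no node fires. If $S_L$ were empty, every node would be tested in that phase and have load at most $z+\zeta$. Summing the loads over a densest set would give $D^*\le z+\zeta$. So $S_L\neq\emptyset$. By~\eqref{eq:levels}, $|S_j|\ge z'\ge2\zeta/\eta$ for all $j\le L-r$, and thus $\hat s_j\ge\zeta/\eta\ge10$. If none of $j=2r,3r,\dots,(J+1)r$ were accepted, then $\hat s_r>10(1+\eta)^J\ge10n$. This contradicts $\hat s_r\le n+\zeta\le2n$.

If $D^*\ge6\zeta/\eta$, the largest guess below $D^*-\zeta$ is at least $(D^*-\zeta)/(1+\eta)\ge4\zeta/\eta$, so it is accepted. In all cases, therefore, the output and the density of the returned set are both at least $(1-O(\eta))D^*-O(\zeta/\eta)$. Multiplying the output by $1+O(\eta)$ makes the multiplicative error one-sided. Rescale $\eta$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

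\subsection{Core Numbers with a Trusted Curator}
A node $v$ must decide whether its list contains a hidden clique. Privacy for $v$ prevents the curator from tailoring the output to that list. Privacy for the members of the clique prevents the curator from pointing them out.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Let $k$ be an integer with $\phi+2\zeta<k\le\Delta/4$. We show that $k\ge\sqrt\Delta/(15\eps)$, which implies the theorem.

Fix a node $v$ and a set $U$ of $\Delta$ other nodes. Choose distinct $a_1,\dots,a_k,b_1,\dots,b_k\in U$ uniformly at random. Let $H$ be the clique on $a_1,\dots,a_k$, with all other nodes isolated. For $0\le j\le k$, let $R_j\subseteq U$ be the following random set. For $i\le j$ it contains $a_i$ but not $b_i$. For $i>j$ it contains $b_i$ but not $a_i$. It contains each remaining node of $U$ independently with probability $1/2$.

Let $H+R$ be the graph $H$ with $v$ joined to $R$. Its maximum degree is at most $\Delta$. The core number of $v$ is at least $k$ in $H+R_k$ and at most $1$ in $H+R_0$.

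Let $g(\pi,R)$ be the probability that the estimate of $v$ exceeds $\phi+\zeta$, given the public output $\pi$ and the list $R$. Put $p_j=\E\,g(\mathcal M(H),R_j)$. The graphs $H$ and $H+R$ are $\Delta$-neighboring. Replacing $\mathcal M(H+R)$ by $\mathcal M(H)$ therefore raises the failure probability to at most $e/10+\delta\le0.3$. Thus $p_k-p_0\ge0.4$.

We now bound $p_j-p_{j-1}$. Condition on $a_i$ and $b_i$ for all $i\ne j$. Let $W$ be the rest of $U$, so that $|W|\ge\Delta/2$. Let $H_0$ be the clique on the $a_i$ with $i\neq j$, and let $H_a$ be this clique with $a\in W$ added. The sets $R_j$ and $R_{j-1}$ have the same fixed part outside $W$. So for each $\pi$ we may view $g$ as a function $g_\pi:\{\pm1\}^W\to[0,1]$ of the membership signs of $W$.

Write $\hat g_\pi(a)=\E_x[x_ag_\pi(x)]$ for uniform $x$. Then $\sum_a\hat g_\pi(a)^2\le\operatorname{Var}(g_\pi)\le1/4$. For distinct $a,b\in W$,
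\[
\E[g_\pi\mid x_a=1,x_b=-1]-\E[g_\pi\mid x_a=-1,x_b=1]=2\hat g_\pi(a)-2\hat g_\pi(b).
\]
Define $\psi(\pi,a)=\hat g_\pi(a)-\E_{b\ne a}\,\hat g_\pi(b)$. Then
\[
p_j-p_{j-1}=2\,\E_a\,\E\,\psi(\mathcal M(H_a),a).
\]
For every $\pi$ we have $|\psi|\le1$ and $\E_a\psi(\pi,a)=0$. By Cauchy--Schwarz, we also have $\E_a|\psi(\pi,a)|\le1/\sqrt{|W|}$.

The graphs $H_a$ and $H_0$ are $\Delta$-neighboring. Apply indistinguishability to the positive and negative parts of $\psi$ to get
\[
\E\,\psi(\mathcal M(H_a),a)\le\E\,\psi(\mathcal M(H_0),a)+2\eps\,\E\,|\psi(\mathcal M(H_0),a)|+2\delta.
\]
The graph $H_0$ does not depend on $a$. Averaging over $a$ thus gives
\[
p_j-p_{j-1}\le4\eps\sqrt{2/\Delta}+4\delta\le6\eps/\sqrt\Delta.
\]
Summing over $j$ gives $0.4\le6k\eps/\sqrt\Delta$.
\end{proof}

\subsection{Degeneracy and Maximum Density in the Local Model}
We show that the empty graph cannot be told apart from a random clique. The argument resembles the $\sqrt n$ bound for locally private counting~\cite{BNO08}, with two complications. Each member of the clique knows all the others. Also, LNDP constrains only the whole transcript, not the messages of each node. The next lemma extracts a bound on the individual messages.

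\begin{lemma}\label{lem:steps}
Let $n,\eps,\delta$ be as in Theorem~\ref{thm:local}. Let $P,P'$ be $(\eps,\delta)$-indistinguishable laws of a finite sequence $m_1,m_2,\dots$. Let $\nu_t,\nu'_t$ be their conditional laws of $m_t$ given the past. With $P$-probability at least $1-2n^{-2}$,
\[
\nu_t(m_t)\le e^6\nu_t'(m_t)\ \text{ for all }t,\qquad\text{and}\qquad\sum_th^2(\nu_t,\nu_t')\le C_1\eps^2\log n,
\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $E$ be the set of complete sequences on which $P'/P\notin[e^{-2\eps},e^{2\eps}]$. Consider the part $E_1$ where $P>e^{2\eps}P'$. Indistinguishability gives $P(E_1)\le e^{-\eps}P(E_1)+\delta$, so $P'(E_1)\le P(E_1)\le2\delta/\eps$. By symmetry, $P(E),P'(E)\le4\delta/\eps$.

Call a prefix \emph{good} if the conditional probability of $E$ given that prefix is at most $\eps^2/4$ under both laws. By the maximal inequality for martingales, each of the two conditions fails at some prefix with probability at most $16\delta/\eps^3$ under its own law. Indistinguishability transfers the bound for $P'$ to $P$. So all prefixes are good except with $P$-probability $O(\delta/\eps^3)\le n^{-2}$.

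Let $Y_t$ be the ratio $P'/P$ for the prefix of length $t$. At a good prefix $s$,
\[
(1-\eps^2/4)P'(s)\le P'(s\cap E^c)\le e^{2\eps}P(s),
\]
and the same holds with $P$ and $P'$ exchanged. So $Y_t\in[e^{-3\eps},e^{3\eps}]$ at good prefixes. This proves the first claim, since $\nu_t(m_t)/\nu_t'(m_t)=Y_{t-1}/Y_t$.

Given a good prefix $s$, the two conditional laws of the whole sequence agree within a factor of $e^{5\eps}$ outside $E$. Their squared Hellinger distance is therefore $O(\eps^2)$. Write $h_t^2=h^2(\nu_t,\nu_t')$. Under $P$ we have $\E[\sqrt{Y_t}\mid m_1,\dots,m_{t-1}]=\sqrt{Y_{t-1}}\,(1-h_t^2/2)$. Telescoping gives
\[
\E\Bigl[\,\sum_{t>|s|}\sqrt{Y_{t-1}/Y_{|s|}}\;h_t^2\Bigm|s\Bigr]=h^2\bigl(P(\cdot\mid s),P'(\cdot\mid s)\bigr)=O(\eps^2).
\]

Let $A$ be the sum of $h_t^2$ over those $t$ for which all prefixes of length below $t$ are good. For these terms the square root above is at least $e^{-3}$. So from any prefix, the expected remaining increase of $A$ is at most some $a=O(\eps^2)$. Each increment is determined by the preceding prefix, and is therefore at most $a$ as well.

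By Markov's inequality, from any prefix $A$ grows by more than $2a$ with probability at most $1/2$. When it first does so, it has grown by at most $3a$. Hence $P(A>3aj)\le2^{-j}$ for every integer $j\ge1$. Take $j=\lceil2\log_2n\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
List the messages of each round in node order, and treat public coins as steps that have the same law on all inputs. By~\eqref{eq:product}, the conditional law $\nu_u^A$ of a message of $u$ given the past depends on the graph only through $A=N(u)$.

Let $k=\lfloor c\sqrt n/(\eps\sqrt{\log n})\rfloor$ for a small constant $c>0$. For a $k$-set $K$, let $P_K$ be the law of the transcript when the graph is the clique on $K$. Let $P_0$ be the law for the empty graph. Put $\alpha=C_1\eps^2\log n$. Call a transcript \emph{$K$-regular} if the following hold for every $u\in K$:
\begin{itemize}
\item every message $m$ of $u$ satisfies $\nu_u^{K\setminus u}(m)\le e^6\nu_u^{\emptyset}(m)$;
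\item the sum of $h^2(\nu_u^{K\setminus u},\nu_u^\emptyset)$ over the steps of $u$ is at most $\alpha$.
\end{itemize}
The cliques on $K$ and on $K\setminus u$ differ by rewiring $u$. Apply Lemma~\ref{lem:steps} to this pair for each $u\in K$. It shows that the transcript is $K$-regular with $P_K$-probability at least $1-2/n$. Let $Q_K$ be the restriction of $P_K$ to $K$-regular transcripts. It vanishes wherever $P_0$ does.

We bound $\sum_\pi Q_K(\pi)Q_{K'}(\pi)/P_0(\pi)$. The summand is a product over the steps of the weights $\nu(m)\nu'(m)/\nu_0(m)$. Here $\nu,\nu',\nu_0$ are the conditional laws of the step under the three inputs. If the speaker is not in $K\cap K'$, then $\nu$ or $\nu'$ equals $\nu_0$, and the weights sum to at most $1$ over $m$.

Suppose the speaker is in $K\cap K'$. Let $S=\{m:\nu(m)\le e^6\nu_0(m)\}$. Since $\nu(S^c)\ge\nu_0(S^c)$,
\[
\sum_{m\in S}\frac{\nu(m)^2}{\nu_0(m)}=\sum_{m\in S}\frac{(\nu(m)-\nu_0(m))^2}{\nu_0(m)}+2\nu(S)-\nu_0(S)\le C_2h^2(\nu,\nu_0)+1,
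\]
where $C_2=(1+e^3)^2$. The same holds for $\nu'$. Using $\nu\nu'\le(\nu^2+\nu'^2)/2$, the weights of the messages that regularity allows sum to at most
\[
\exp\Bigl(\tfrac{C_2}2\bigl(h^2(\nu,\nu_0)+h^2(\nu',\nu_0)\bigr)\Bigr).
\]
Dividing the weights of every such step by this factor gives a measure on transcripts of total mass at most $1$. On a transcript that is regular for both sets, the factors multiply to at most $e^{C_2\alpha|K\cap K'|}$. Therefore
\[
\sum_\pi\frac{Q_K(\pi)Q_{K'}(\pi)}{P_0(\pi)}\le e^{C_2\alpha|K\cap K'|}.
\]

Let $Q=\E_KQ_K$ for uniform $K$. For independent $K$ and $K'$, the size $|K\cap K'|$ is hypergeometric. Its moment generating function is at most that of the binomial with the same mean~\cite{Hoe63}. Since $\alpha=O(1)$ in our range of $\eps$,
\[
\sum_\pi\frac{Q(\pi)^2}{P_0(\pi)}\le\exp\Bigl(\frac{k^2}n\bigl(e^{C_2\alpha}-1\bigr)\Bigr)\le e^{O(c^2)}\le1.01 .
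\]
As $Q$ has mass at least $1-2/n$, we get $\sum_\pi(Q(\pi)-P_0(\pi))^2/P_0(\pi)\le0.02$. By Cauchy--Schwarz, $\E_KP_K$ and $P_0$ have total variation distance at most $0.1$.

On the empty graph, a correct estimate is at most $\zeta$. On a clique it is at least $(k-1)/2-\zeta$, for both $d$ and $D^*$. If $\zeta<(k-1)/4$, the protocol would distinguish the two laws with advantage $1/3$, which is impossible.
\end{proof}

\section{Node Differential Privacy from Threshold Algorithms}\label{sec:framework}

This section proves Theorem~\ref{thm:framework}.

\subsection{Privacy Framework}
A \emph{dyadic interval} is a set $\{i2^j+1,\dots,(i+1)2^j\}\subseteq[T]$. Let $H=\lfloor\log_2T\rfloor+1$. Each phase lies in at most $H$ dyadic intervals, and each prefix $[t]$ is a disjoint union of at most $H$ of them. Set
\[
\lambda=\frac{4CH}{\eps},\qquad B=c_0\lambda\Lambda,\qquad\gamma=\frac1{4\sqrt{\Delta\ln(1/\delta)}},
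\]
where $c_0$ is a large constant.

Each node publishes its flags through the binary tree mechanism~\cite{CSS11,DNPR10}. For each flag and each dyadic interval, it posts the net change of the flag over the interval, plus noise. From these messages anyone can compute an estimate $\hat f_v(t)$ of the flags of $v$ after phase $t$. To do so, add to the initial flags the messages for a fixed dyadic partition of $[t]$, and then clip each entry to $[-B,B]$. The full protocol is Algorithm~\ref{alg:sim}.

\begin{algorithm}[h]
\caption{LNDP simulation of a threshold algorithm, code for node $u$}\label{alg:sim}
Start in the initial state, and draw a secret $\xi\sim\Lap(2BC/\gamma)$.\\
\For{phase $t=1$ \KwTo $T$}{
\If{the current state makes a test $(w,\theta)$ in phase $t$}{
$y\leftarrow\sum_{v\in N(u)}\langle w,\hat f_v(t-1)\rangle-\theta$.\\
Draw a secret $\xi'\sim\Lap(4BC/\gamma)$.\\
\If{$y+\xi'\ge\xi$}{Fire: update the state and flags in secret, and redraw $\xi$.}}
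\For{each flag $j$ and each dyadic interval that ends at $t$}{
\textbf{Post} the net change of flag $j$ over the interval, plus a fresh $\Geom(\lambda)$ sample.}}
\end{algorithm}

\subsection{LNDP Guarantees}
We first bound the change in a single factor of~\eqref{eq:product}. The second part of the next lemma is a form of privacy amplification by a noisy channel (compare~\cite{BBGG19}).

\begin{lemma}\label{lem:factor}
Fix a node $u$ and a transcript prefix $\pi$ that ends with a complete round.
\begin{enumerate}
\item For any two lists $A,A'$, we have $\ell_u(\pi;A)\le e^{\eps/2}\ell_u(\pi;A')$.
\item If $A$ and $A'$ differ in one element, then $\ell_u(\pi;A)\le e^{\eps\gamma}\ell_u(\pi;A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the set of phases, within the prefix, in which $u$ fires. It determines the states and flags of $u$. Let $p_A(\tau)$ be the probability of $\tau$ when $u$ has list $A$ and reads its estimates $\hat f_v$ from the fixed $\pi$. This is a probability distribution over $\tau$. Let $q(\tau)$ be the probability that the geometric noise turns the flags given by $\tau$ into the messages of $u$ in $\pi$. The geometric noise is independent of the Laplace noise, so
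\[
\ell_u(\pi;A)=\sum_\tau p_A(\tau)\,q(\tau).
\]

Each $\tau$ causes at most $C$ flips, and each flip affects at most $H$ messages. The noiseless message vectors of any two histories are thus within $\ell_1$-distance $2CH$. Since $2CH/\lambda=\eps/2$, there is a number $q_0>0$ with
\[
q_0\le q(\tau)\le e^{\eps/2}q_0\qquad\text{for all }\tau.
\]
Both $\ell_u(\pi;A)$ and $\ell_u(\pi;A')$ are averages of $q$. This proves the first part.

Now let $A$ and $A'$ differ in one element. Because of the clipping, and because $\|w\|_1\le1$, every possible value of $y$ changes by at most $B$. This holds for every $\pi$. The firings are produced by at most $C$ successive runs of AboveThreshold with parameter $\gamma/C$. By Lemma~\ref{lem:svt} and composition, $p_A$ and $p_{A'}$ have total variation distance at most $\gamma$. Hence
\[
\ell_u(\pi;A)-\ell_u(\pi;A')=\sum_\tau\bigl(p_A(\tau)-p_{A'}(\tau)\bigr)\bigl(q(\tau)-q_0\bigr)\le\gamma(e^{\eps/2}-1)q_0\le\eps\gamma\,\ell_u(\pi;A').\qedhere
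\]
\end{proof}

Multiplying these bounds over $\Delta$ nodes would give a privacy loss of $\Delta\eps\gamma$, which is too large. We need the losses to cancel, although the nodes interact. For this we use the reduction to randomized response from the concurrent composition theorem of Vadhan and Wang~\cite{VW21}. We include the short argument.

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg:sim} is $(\eps,\delta,\Delta)$-LNDP.
\end{lemma}

\begin{proof}
Call a nonnegative function $\ell$ on transcript prefixes a \emph{strategy} for $u$ if it has three properties:
\begin{itemize}
\item it equals $1$ on the empty prefix;
\item it does not depend on the other nodes' messages in the last round of the prefix;
\item summing it over the message of $u$ in the last round gives its value on the previous prefix.
\end{itemize}
Each $\ell_u(\cdot;A)$ is a strategy. Conversely, a node can follow any strategy $\ell$, by sending each message with probability equal to the ratio of consecutive values of $\ell$. If every node follows a strategy, the probability of a transcript is the product of these strategies.

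Let $\ell,\ell'$ be strategies that agree within a factor of $e^\beta$ everywhere. Define
\[
\ell^+=\frac{e^\beta\ell-\ell'}{e^\beta-1},\qquad\ell^-=\frac{e^\beta\ell'-\ell}{e^\beta-1}.
\]
These are nonnegative affine combinations of strategies, so they are strategies. Moreover,
\[
\ell=\frac{e^\beta\ell^++\ell^-}{e^\beta+1},\qquad\ell'=\frac{\ell^++e^\beta\ell^-}{e^\beta+1}.
\]
Thus following $\ell$ or $\ell'$ amounts to drawing one sign by randomized response with parameter $\beta$, and then following $\ell^+$ or $\ell^-$ according to that sign.

Let $G,G'$ be $\Delta$-neighboring at node $v$. The list of $v$ may change arbitrarily, and at most $\Delta$ other lists change, each by one element. By Lemma~\ref{lem:factor}, the transcripts on $G$ and $G'$ are the same randomized function of a collection of independent signs. One sign has parameter $\eps/2$, and at most $\Delta$ signs have parameter $\beta=\eps\gamma$.

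Each of the latter signs has privacy loss $\pm\beta$, with mean $\beta\tanh(\beta/2)\le\beta^2/2$. By Hoeffding's inequality, with probability at least $1-\delta$ the total privacy loss is at most
\[
\frac\eps2+\frac{\Delta\beta^2}2+\beta\sqrt{2\Delta\ln(1/\delta)}\le\frac\eps2+\frac{\eps^2}{32}+\frac{\sqrt2\,\eps}4\le\eps .
\]
The same holds with $G$ and $G'$ exchanged. So the signs are $(\eps,\delta)$-indistinguishable, and hence so are the transcripts.
\end{proof}

\subsection{Approximation Guarantees}

\begin{lemma}\label{lem:utility}
On a graph of maximum degree at most $\Delta$, whp Algorithm~\ref{alg:sim} performs a $\zeta$-execution with $\zeta=O(C^2\Lambda^3\sqrt{\Delta\log(1/\delta)}/\eps)$. Whp, for every $t$, each entry of $\sum_{v\in V}\hat f_v(t)$ has error $O(C\Lambda^2\sqrt n/\eps)$.
\end{lemma}

\begin{proof}
Imagine that all the geometric noise is drawn in advance. Before clipping, the error in an entry of $\hat f_v(t)$ is a fixed sum of at most $H=O(\Lambda)$ noise variables, whatever the execution does. By Lemma~\ref{lem:tail} and a union bound over $v$, $t$ and the flags, whp all these errors are at most $B-1$. Then clipping never takes effect.

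For a fixed set $S\subseteq V$, the error in an entry of $\sum_{v\in S}\hat f_v(t)$ is then a fixed sum of at most $|S|H$ independent noise variables. It is $O(\lambda\Lambda\sqrt{|S|})$ whp. Take a union bound over all phases and flags, and over the sets $V$ and $N(u)$ for $u\in V$. The case $S=V$ is the second claim.

For $S=N(u)$, the bound holds for all flags at once. So it also holds for every $w$ with $\|w\|_1\le1$, even though $w$ is chosen adaptively. Thus each $y+\theta$ is within $O(\lambda\Lambda\sqrt\Delta)$ of the true value of its test.

Finally, there are $O(nT)$ Laplace variables, and whp all of them have absolute value $O(BC\Lambda/\gamma)$. The slack is therefore
\[
O\Bigl(\lambda\Lambda\sqrt\Delta+\frac{BC\Lambda}\gamma\Bigr)=O\Bigl(\frac{C^2\Lambda^3\sqrt{\Delta\log(1/\delta)}}\eps\Bigr).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:privacy} and~\ref{lem:utility} prove Theorem~\ref{thm:framework}.

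\subsection{Complexity Measures}
The protocol uses one round per phase. Each node posts at most $2bT$ integers in total, so $O(b)$ per round on average. Apart from the simulated algorithm, a node only adds up public numbers and samples noise. No party other than $u$ ever reads $N(u)$.

\appendix
\section{Challenges with Using Previous Techniques}\label{app:challenges}

\paragraph{Public per-node outputs are impossible.}
Node $v$ has core number $n-1$ in the complete graph, and core number $0$ once its edges are removed. These two graphs are node neighbors. So no public estimate of $\core(v)$ can be accurate on both with high probability.

For orderings, run the algorithm on the empty graph. Some node $v$ lands in the first $\lceil n/2\rceil$ positions with probability at least $1/2$. By node privacy, it does so with probability at least $(1/2-\delta)/e$ when the graph is the star centered at $v$. Its out-degree is then at least $\lfloor n/2\rfloor$, although the degeneracy is $1$.

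\paragraph{Rescaling an edge-private algorithm is not enough.}
An edge-private protocol becomes $\Delta$-node private when it is run at privacy level $\eps/\Delta$. Its error is then $\tO(\Delta/\eps)$, which is as large as any core number in a graph of maximum degree $\Delta$. The example above shows that this cannot be repaired as long as the states are public.

\paragraph{Fresh noise in each phase is not enough.}
One could hide the states by posting an independent noisy copy of them in every phase. Over $T$ phases, the noise in each copy must then grow like $\sqrt T$. For peeling, $T$ can be of order $n$, and the error becomes trivial again. Algorithm~\ref{alg:sim} avoids this because both layers of noise pay for firings and not for phases.

\end{document}
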